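\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks[2]

\begin{document}

\title[H\"older continuity for the 2d thin-film equation, $0<n<3$]{H\"older continuity for the two-dimensional thin-film equation in the full range $0<n<3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thin-film equation $\partial_t u=-\nabla\cdot(u^n\nabla\Delta u)$ models a viscous film driven by surface tension. In two space dimensions we prove that its energy-dissipating weak solutions are H\"older continuous for every $0<n<3$. This was known for $2-\sqrt{4/5}<n<3$. Our estimate is local and depends on the solution only through its mass. We construct solutions for the exponents not covered before, and for $n\geq3$ we exhibit a discontinuous stationary solution. The proof combines hole filling with a Liouville theorem for equilibria. It also uses the Bernis--Gr\"un inequality, which we establish in every dimension in its optimal range $\frac12<n<3$.
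\end{abstract}

\maketitle

\section{Introduction}

We study the thin-film equation
\begin{equation}\label{tfe}
\partial_t u=-\nabla\cdot(u^n\nabla\Delta u)
\end{equation}
for the height $u\geq0$ of a liquid film on a planar substrate. The space dimension is thus $d=2$. The exponent $n>0$ encodes the friction law at the substrate, and $n=3$ means no slip.

The equation is degenerate and has no maximum principle. In the plane its energy $\int|\nabla u|^2$ does not control $\sup u$. Cornalba, Fischer, and Maringov\'a Kokavcov\'a \cite{CFM} recently proved that the solutions of the Cauchy problem constructed by Gr\"un \cite{Gruen04} are nevertheless H\"older continuous, provided that
\[
1.106\approx 2-\sqrt{4/5}<n<3 .
\]
The lower bound comes from the Bernis--Gr\"un inequality. It excludes in particular the linear mobility $n=1$, and the authors of \cite{CFM} expected it to be an artefact of the method.

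Here we remove the lower bound altogether. We prove an interior H\"older estimate for all $0<n<3$, which involves neither initial nor boundary data. We also determine the exact range of the Bernis--Gr\"un inequality, namely $\frac12<n<3$, so that a different argument is needed for $n\leq\frac12$. Finally, we show that continuity fails for $n\geq3$.

\section{Overview of the Literature}

Bernis and Friedman \cite{BF} constructed nonnegative weak solutions in $d=1$ from the energy identity
\[
\partial_t\int\tfrac12|\nabla u|^2=-\int u^n|\nabla\Delta u|^2
\]
and from the entropy $\int G(u)$ with $G''(s)=s^{-n}$. Further entropies, which enforce a zero contact angle when $n<3$, were used by Beretta, Bertsch, and Dal~Passo \cite{BBD} and by Bertozzi and Pugh \cite{BP}. In higher dimensions the existence theory is due to Elliott and Garcke \cite{EG}, Gr\"un \cite{Gruen95}, and Dal~Passo, Garcke, and Gr\"un \cite{DGG}; see \cite{BDGG} for the Cauchy problem. Zeros of $u$ cannot be avoided by taking positive data: for $0<n<1$, Hilder and Jansen \cite{HJ} have shown that positive solutions may touch down in finite time.

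Bernis \cite{Bernis} proved in $d=1$ that the dissipation controls $\int|\nabla u^{(n+2)/6}|^6$ for $\frac12<n<3$. Gr\"un \cite{Gruen01} extended this to $d=2,3$ in the range $2-\sqrt{8/(8+d)}<n<3$ and based the existence result of \cite{Gruen04} on it. Variants for power-law fluids are in \cite{LN}. De~Nitti and Fischer \cite{DF} showed that Gr\"un's solutions satisfy a localized energy identity. For $n\geq3$ the support of a solution is expected to be constant in time; this is known for $n\geq4$ in $d=1$ \cite{BBD}, and we refer to \cite{KV} for the case $n=3$.

Hole filling goes back to Widman \cite{Widman}. Its use for \eqref{tfe} is due to \cite{CFM}, the only earlier continuity result in $d=2$ for general weak solutions that we know. We take two ideas from that paper. The first is to subtract from $u$ a time-dependent quadratic polynomial defined by averages over an annulus. The second is to distinguish balls on which $u$ is comparable to a constant from those on which it is not.

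\section{Main Results}

We write $C^{\sigma,\sigma/4}$ for the functions that are H\"older continuous with exponent $\sigma$ in space and $\sigma/4$ in time.

\begin{theorem}[H\"older continuity for $0<n<3$]\label{main}
Let $0<n<3$, let $\Omega\subset\R^2$ be open, and let $u$ be an energy-dissipating weak solution of \eqref{tfe} in $\Omega\times[0,T)$ (Definition~\ref{defsol}). Let $K\Subset\Omega'\Subset\Omega$ and $T'<T$, and put $\Lambda:=\sup_{t\leq T'}\int_{\Omega'}u(\cdot,t)$.
\begin{itemize}
\item[a)] There is $\sigma=\sigma(n)>0$ such that for all $\tau\in(0,T')$
\[
\|u\|_{C^{\sigma,\sigma/4}(K\times[\tau,T'])}\leq C(n,K,\Omega',\tau,\Lambda).
\]
\item[b)] If $\nabla u(\cdot,0)\in L^p(\Omega')$ for some $p>2$, the same holds with $\tau=0$ and $\sigma=\sigma(n,p)>0$. The constant then depends also on $p$ and $\|\nabla u(\cdot,0)\|_{L^p(\Omega')}$.
\end{itemize}
\end{theorem}

Derivatives of a continuous function $v\geq0$ are always taken in the open set $\{v>0\}$. These derivatives, and their products with powers of $v$, are extended by zero. For a weight $\psi$ we set
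\[
L_\psi v:=\Delta v\,\nabla\psi+D^2v\,\nabla\psi+D^2\psi\,\nabla v,
\qquad\text{so that}\qquad
\nabla\nabla\cdot(\psi\nabla v)=\psi\nabla\Delta v+L_\psi v .
\]

\begin{definition}[Energy-dissipating weak solutions]\label{defsol}
A function $v\geq0$ is \emph{admissible} in $\Omega$ if $v^\kappa\in W^{1,6}_\loc(\Omega)$ for some $\kappa\in(0,\frac56)$ and $v^{n/2}\nabla\Delta v\in L^2_\loc(\Omega)$.

A nonnegative $u\in C([0,T);L^1_\loc(\Omega))\cap L^\infty_\loc([0,T);H^1_\loc(\Omega))$ is an \emph{energy-dissipating weak solution} if the following hold.
\begin{itemize}
\item[a)] For a.e.\ $t$ the function $u(\cdot,t)$ is admissible, and $g:=u^{n/2}\nabla\Delta u\in L^2_\loc(\Omega\times[0,T))$.
\item[b)] We have $\partial_tu=-\nabla\cdot(u^{n/2}g)$ in the sense of distributions.
\item[c)] (Required only if $n\leq\frac12$.) For $t_1=0$ and for a.e.\ $t_1>0$, for all $t_2\in(t_1,T)$, and for all nonnegative $\psi\in C^2_c(\Omega)$,
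\begin{equation}\label{energy}
\int\tfrac12|\nabla u|^2\psi\,\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int|g|^2\psi\leq-\int_{t_1}^{t_2}\!\!\int u^{n/2}g\cdot L_\psi u .
\end{equation}
\end{itemize}
\end{definition}

The condition on $v^\kappa$ makes $v$ continuous and expresses a zero contact angle. Every nonnegative $v\in H^2_\loc$ satisfies it (Lemma~\ref{H2}). The right-hand side of \eqref{energy} is finite by Lemma~\ref{local}. For $n>\frac12$, \eqref{energy} follows from a) and b) (Lemma~\ref{identity}). The solutions considered in \cite{CFM} satisfy a) with $\kappa=\frac{n+2}6$, as well as b), so they are all covered.

Such solutions exist in the whole range, and their smoothing rate is determined by the mass alone.

\begin{theorem}[The Cauchy problem]\label{cauchy}
Let $0<n<3$ and $T\in(0,\infty)$.
\begin{itemize}
\item[a)] Let $0\leq u_0\in H^1(\R^2)\cap L^1(\R^2)$, with compact support if $n\geq2$. Then there is a mass-conserving energy-dissipating weak solution in $\R^2\times[0,T)$ with $u(\cdot,0)=u_0$.
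\item[b)] Every energy-dissipating weak solution in $\R^2\times[0,T)$ with $\sup_t\int u(\cdot,t)\leq M$ satisfies
\[
\|u(\cdot,t)\|_{L^\infty}+(M^nt)^{\frac{\sigma}{2n+4}}[u(\cdot,t)]_{C^\sigma}\leq C(n)\,M^{\frac2{n+2}}\,t^{-\frac1{n+2}}
\]
with $\sigma=\sigma(n)$. If moreover $\nabla u(\cdot,0)\in L^p(\R^2)$ for some $p>2$, then $u\in C^{\sigma,\sigma/4}(\R^2\times[0,T))$ with $\sigma=\sigma(n,p)$.
\end{itemize}
\end{theorem}

Part a) is Gr\"un's theorem when $n>2-\sqrt{4/5}$ and $u_0$ has compact support. The powers of $M$ and $t$ in b) are the only ones compatible with scaling.

\begin{theorem}[Optimal range of the Bernis--Gr\"un inequality]\label{BG}
Let $d\geq1$ and $n>0$. The inequality
\begin{equation}\label{bg}
\int\Big(v^{n-4}|\nabla v|^6+v^{n-2}|\nabla v|^2|D^2v|^2+v^{n-1}|\Delta v|^3\Big)\eta^6
\leq C\int\Big(v^n|\nabla\Delta v|^2\eta^6+v^{n+2}|\nabla\eta|^6\Big)
\end{equation}
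holds with some $C=C(d,n)$, for all smooth $v>0$ on $\R^d$ and all compactly supported Lipschitz functions $\eta\geq0$, if and only if $\frac12<n<3$.
\end{theorem}

For $n<3$, any $L^1_\loc$-limit of smooth positive functions with locally bounded dissipation is admissible, by Lemma~\ref{local}. For $n\geq3$ such a limit can be a discontinuous equilibrium.

\begin{theorem}[Failure of continuity for $n\geq3$]\label{counter}
There is a bounded, compactly supported $v\in H^1(\R^2)$, $v\geq0$, with no continuous representative and with the following properties.
\begin{itemize}
\item[a)] There is an open set $U$ such that $v=0$ a.e.\ outside $U$, while $v>0$ and $\Delta v=-1$ in $U$. Thus $u\equiv v$ solves \eqref{tfe} and satisfies \eqref{energy}, with $g=0$.
\item[b)] If $n\geq3$, there are smooth functions $w_k>0$ with $w_k\to v$ in $H^1_\loc$ and $\int w_k^n|\nabla\Delta w_k|^2\to0$.
\item[c)] Let $n\geq4$. Suppose that $0\leq u\in L^\infty(0,T;H^1\cap L^1)\cap C([0,T);L^1_\loc)$ solves $\partial_tu=-\nabla\cdot(u^{n/2}g)$ for some $g\in L^2(\R^2\times(0,T))$, with $u(\cdot,0)=v$ and $\|\nabla u(\cdot,t)\|_{L^2}\leq\|\nabla v\|_{L^2}$ for all $t$. Then $u\equiv v$.
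\end{itemize}
\end{theorem}

\begin{remark}
A counterexample to H\"older continuity for $n\geq3$ was described in \cite{CFM}, conditionally on the constancy of the support. Theorem~\ref{counter} is unconditional, but for $3\leq n<4$ we do not show that the stationary solution is the only one. Our exponent $\sigma$ is not explicit, and we prove nothing about continuity in $d\geq3$.
\end{remark}

\section{Outline of the strategy}

\subsection{The Bernis--Gr\"un inequality}
The integrations by parts behind the entropy estimates of \cite{DGG} are coercive in the same range of exponents in every dimension. We carry them out with the additional weight $|\Delta v|$. Its gradient is controlled by the dissipation, so the weight causes only acceptable errors. This bounds the one term that restricts the range of $n$ in dimensions $d\geq2$.

\subsection{A substitute for small $n$}
The equilibrium $x_1^2$ rules out \eqref{bg} for $n\leq\frac12$. Hole filling needs less. On a ball $B_r$ where $v$ is not comparable to a constant, it suffices to bound $r^{-4}\sup_{B_r}v^{n+2}$ by the dissipation. This quantity is scale invariant for growth like $|x|^{4/(n+2)}$, and $\frac4{n+2}<2$ exactly when $n>0$. We prove that admissible equilibria of subquadratic growth are constant, and deduce the bound by compactness.

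\subsection{Hole filling with tails}
The resulting bound involves the dissipation on all larger balls, with a decaying weight. We therefore fill the hole for a dissipation with such a tail. This gives a single differential inequality in the radius.

\smallskip
From now on $C$ depends only on $n$ (and on $d$ in Theorem~\ref{BG}) unless stated otherwise. We fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For admissible $v$ we write
\[
\cD(A):=\int_Av^n|\nabla\Delta v|^2,\qquad h(r):=\sup_{B_r}v .
\]
By elliptic regularity, an admissible $v$ belongs to $H^3_\loc(\{v>0\})$.

\section{The Bernis--Gr\"un inequality and its consequences}

\begin{proof}[Proof of Theorem~\ref{BG}]
For $n\leq\frac12$ take $v=x_1^2+\eps$ and $\eta=1$ near $0$. As $\eps\to0$, the right-hand side of \eqref{bg} stays bounded and the left-hand side diverges. For $n\geq3$ take the functions $w_\eps$ of Lemma~\ref{round} with $U=B_1$, and $\eta=1$ on $B_1$. Then the right-hand side tends to zero and the left-hand side does not.

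Now let $\frac12<n<3$. Denote the three integrals on the left of \eqref{bg} by $Z$, $A$, $H$, and the two on the right by $D$, $R$, in this order. Put
\[
W:=Z+A+H,\qquad \cE:=D^{1/2}W^{1/2}+R^{1/6}W^{5/6}.
\]
By Young's inequality it suffices to show $W\leq C\cE$. We write $\approx$ for equality up to an error bounded by $C\cE$. H\"older's inequality gives
\begin{equation}\label{errors}
\int\big(v^n|\Delta v|^2+v^{n-2}|\nabla v|^4\big)\eta^4|\nabla\eta|^2\leq 2W^{2/3}R^{1/3},
\qquad
\int v^{n-3}|\nabla v|^5\eta^5|\nabla\eta|\leq W^{5/6}R^{1/6}.
\end{equation}

\emph{Step 1: identities with the weight $|\Delta v|$.}
Let $\omega:=|\Delta v|\eta^6$ and $\beta:=n-1$, so that $H=\int\omega v^\beta|\Delta v|^2$. Set
\begin{align*}
A_1&:=\int\omega v^\beta|D^2v|^2, & X_1&:=\int\omega v^{\beta-1}\nabla v\cdot D^2v\nabla v,\\
Y_1&:=\int\omega v^{\beta-1}|\nabla v|^2\Delta v, & Z_1&:=\int\omega v^{\beta-2}|\nabla v|^4.
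\end{align*}
Integrate the divergences of $v^\beta D^2v\nabla v$, $v^\beta\Delta v\nabla v$ and $v^{\beta-1}|\nabla v|^2\nabla v$ against $\omega$. The errors are
\[
\int\omega v^{n-1}|\nabla v||\nabla\Delta v|
\quad\text{and}\quad
\int\big(v^{n-1}|\nabla v||D^2v|+v^{n-2}|\nabla v|^3\big)|\nabla\omega| .
\]
We have $|\nabla\omega|\leq|\nabla\Delta v|\eta^6+6|\Delta v|\eta^5|\nabla\eta|$. By the Cauchy--Schwarz inequality and \eqref{errors}, both errors are therefore at most $C\cE$. Hence
\begin{equation}\label{id1}
A_1+\beta X_1\approx0,\qquad H+\beta Y_1\approx0,\qquad 2X_1+Y_1\approx(1-\beta)Z_1 .
\end{equation}
Since $|Y_1|\leq CA$, we get $H\leq CA+C\cE$. It remains to bound $A$ and $Z$.

The identities \eqref{id1} also give $2A_1+H+\beta(1-\beta)Z_1\approx0$. For every $\lambda\in\R$, completing squares shows that $A_1\geq2\lambda X_1-\lambda^2Z_1$ and $H\geq2\lambda Y_1-\lambda^2Z_1$. Taking $\lambda=\frac{1-\beta}3$ yields $\frac13(1-\beta)(1+2\beta)Z_1\leq C\cE$. Thus
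\begin{equation}\label{Z1}
Z_1\leq C\cE\qquad\text{if }\tfrac12<n<2 .
\end{equation}

\emph{Step 2: identities of Bernis--Gr\"un type.}
Set
\[
A':=\int v^{n-2}|D^2v\nabla v|^2\eta^6,\quad
X:=\int v^{n-3}|\nabla v|^2\,\nabla v\cdot D^2v\nabla v\,\eta^6,\quad
Y:=\int v^{n-3}|\nabla v|^4\Delta v\,\eta^6 .
\]
Then $A'\leq A$, $|X|+|Y|\leq C\sqrt{AZ}$, and $|Y|\leq Z_1$. Integrate the divergences of $v^{n-2}|\nabla v|^2D^2v\nabla v$, $v^{n-3}|\nabla v|^4\nabla v$ and $v^{n-2}|\nabla v|^2\Delta v\nabla v$ against $\eta^6$. The terms containing $\nabla\Delta v$ are at most $\sqrt{DZ}$, and those containing $\nabla\eta$ are at most $C\cE$ by \eqref{errors}. We obtain
\begin{equation}\label{id2}
A+2A'+(n-2)X\approx0,\qquad 4X+Y\approx(3-n)Z,\qquad (n-2)Y\leq A'+C\cE .
\end{equation}
For the last relation we used $|\nabla v|^2|\Delta v|^2+2\Delta v\,\nabla v\cdot D^2v\nabla v\geq-|D^2v\nabla v|^2$.

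If $2\leq n<3$, then \eqref{id2} gives $4A+7A'+(n-2)(3-n)Z\leq C\cE$. So $A\leq C\cE$, and the second relation in \eqref{id2} gives $Z\leq C\cE$.

If $\frac12<n<2$, then $Y\approx0$ by \eqref{Z1}. Hence $X\approx\lambda Z$ with $\lambda:=\frac{3-n}4$, and $A\geq A'\geq2\lambda X-\lambda^2Z\approx\lambda^2Z$. The first relation in \eqref{id2} now gives
\[
\lambda(3\lambda+n-2)Z=\tfrac1{16}(3-n)(n+1)Z\leq C\cE ,
\]
and then $A\leq|n-2||X|+C\cE\leq C\cE$.
\end{proof}

Applying \eqref{bg} with the weight $\eta v^{\delta/6}$ and absorbing gives \eqref{bg} for the exponent $n+\delta$, with a uniform constant for small $|\delta|$. So the constant is locally bounded for $n\in(\frac12,3)$. From now on $d=2$.

\begin{lemma}\label{extend}
Let $\frac12<\mu<3$. Let $v\geq0$ satisfy $v^\kappa\in W^{1,6}_\loc(\Omega)$ for some $\kappa\in(0,\frac56)$, and $v^{\mu/2}\nabla\Delta v\in L^2_\loc(\Omega)$. Then \eqref{bg} holds for $v$ with $\mu$ in place of $n$, whenever $\supp\eta\Subset\Omega$. In particular $v^{(\mu+2)/6}\in W^{1,6}_\loc(\Omega)$.
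\end{lemma}

\begin{proof}
Let $z_\nu:=v^{\nu-4}|\nabla v|^6$. As $v$ is locally bounded, $z_{\nu_0}\in L^1_\loc$ for some $\nu_0\in(\mu,3)$. Fix $\nu\in[\mu,\nu_0]$. By mollification and the embedding $H^3\subset C^1\cap W^{2,6}$, inequality \eqref{bg} holds with exponent $\nu$ for weights compactly supported in $\{v>0\}$.

Suppose that $z_{\nu+\delta}\in L^1_\loc$ for some $\delta>0$. Use the weight $\eta\phi\,\zeta(v/\eps')$, where $\phi:=\min\{1,v/\eps\}^{\delta/6}$. The last term in \eqref{bg} is then at most
\[
C\int v^{\nu+2}|\nabla\eta|^6+C\delta^6\int z_\nu\eta^6\phi^6+C\int_{\{v<2\eps'\}}z_\nu\eta^6\phi^6 ,
\]
and $z_\nu\phi^6\leq\eps^{-\delta}z_{\nu+\delta}$ is locally integrable. Let $\eps'\to0$. If $\delta$ is small, uniformly for $\nu\in[\mu,\nu_0]$, the middle term can be absorbed. Letting $\eps\to0$ gives \eqref{bg} with exponent $\nu$, and so $z_\nu\in L^1_\loc$. Finitely many such steps lead from $\nu_0$ to $\mu$. The last assertion follows by approximating $v$ by $\max\{v,\eps\}$.
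\end{proof}

Where $v$ is bounded, the dissipation with exponent $n$ controls the one with exponent $m:=\max\{n,1\}$. This gives the following bounds for all $n\in(0,3)$.

\begin{lemma}\label{local}
Let $0<n<3$ and let $v$ be admissible near $\overline{B}_{2r}$. Put $h:=h(2r)$ and $\Gamma:=r^4\cD(B_{2r})+h^{n+2}$. Then, for every $\eps>0$,
\begin{gather}
r^4\int_{B_r}|\nabla v^{(m+2)/6}|^6\leq Ch^{m-n}\Gamma,\qquad r^4\int_{B_r}|\nabla v|^6\leq C\Gamma^{6/(n+2)},\label{grad}\\
r^2\int_{B_r}v^n|D^2v|^2+h^n\int_{B_r}|\nabla v|^2\leq Ch^{(n+2)/3}\Gamma^{2/3},\label{hess}\\
h(r)^{n+2}\leq\eps r^4\cD(B_{2r})+C_\eps\Big(r^{-2}\int_{B_{2r}}v\Big)^{n+2}.\label{sup}
\end{gather}
\end{lemma}

\begin{proof}
By scaling let $r=h=1$. Lemma~\ref{extend} with $\mu=m$ gives $\int_{B_{3/2}}v^{m-4}|\nabla v|^6\leq C\Gamma$, which implies \eqref{grad}.

Let $a>0$ be locally Lipschitz on $(0,\infty)$ with $s|a'(s)|\leq na(s)$, let $\eta$ be a cutoff, and let $\lambda>0$. One integration by parts and Young's inequality give
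\begin{equation}\label{ibp}
\int a(v)|D^2v|^2\eta^2\zeta(v/\lambda)^2\leq C\int_{\{v>\lambda\}}a(v)\Big(|\nabla v||\nabla\Delta v|\eta^2+\frac{|\nabla v|^4}{v^2}\eta^2+|\nabla v|^2|\nabla\eta|^2\Big).
\end{equation}
Take $a(s)=s^n$ and $\supp\eta\subset B_{3/2}$. Since $v\leq1$, we have $v^{n-2}|\nabla v|^4\leq(v^{m-4}|\nabla v|^6)^{2/3}$ and $\int_{B_{3/2}}|\nabla v|^2\leq C\Gamma^{1/3}$. Letting $\lambda\to0$ proves \eqref{hess}.

For \eqref{sup}, take a cutoff $0\leq\eta\leq1$ supported in $B_2$ with $\eta=1$ on $B_1$. Put
\[
S:=\sup v\eta^6,\qquad M:=\int_{B_2}v,\qquad I:=\int|\nabla(v\eta^6)^{(m+2)/6}|^6 .
\]
Lemma~\ref{extend} with the weight $\eta^{m+2}$ gives $I\leq C(S^{m-n}\cD(B_2)+S^{m+1}M)$. By Morrey's inequality, $v\eta^6\geq S/2$ on a disc of radius $c(S^{m+2}/I)^{1/4}$. Hence $S^{m+4}\leq CM^2I$. It follows that $S^{n+4}\leq C(M^2\cD(B_2)+M^{n+4})$, and Young's inequality gives \eqref{sup}.
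\end{proof}

\section{A hole-filling estimate for all $0<n<3$}

In this section $\overline{B}_1\subset\Omega$ and $\alpha:=\min\{n,1\}$. For admissible $v$ and $0<r\leq1$ we define the dissipation with tail
\[
N(r):=\int_{B_1}\min\{1,(r/|x|)^\alpha\}\,v^n|\nabla\Delta v|^2+r^\alpha h(1)^{n+2}.
\]
It is nondecreasing in $r$ and satisfies
\begin{equation}\label{tail}
\cD(B_R)\leq N(R)\leq(R/r)^\alpha N(r)\qquad\text{for }r\leq R\leq1 .
\end{equation}

Fix a radial $\chi\in C_c^\infty(B_2\setminus\overline{B}_1)$ with $\chi\geq0$ and $\int\chi=1$, and put $\chi_r:=r^{-2}\chi(\cdot/r)$. As in \cite{CFM}, we use the quadratic polynomial
\[
P_rv(x):=-\Big(\int v\nabla\chi_r\Big)\cdot x+\tfrac12\,x\cdot\Big(\int vD^2\chi_r\Big)x .
\]
The $\chi_r$-averages of $\nabla(v-P_rv)$ and $D^2(v-P_rv)$ vanish. Moreover,
\begin{equation}\label{poly}
r|\nabla P_rv|+r^2|D^2P_rv|\leq Ch(2r)\ \text{ on }B_{2r},\qquad
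\int_{B_{2r}}|\nabla P_rv|^2\leq C\int_{B_{2r}}|\nabla v|^2 .
\end{equation}

Fix $\psi\in C_c^\infty(B_2)$ with $0\leq\psi\leq1$ and $\psi=1$ on $B_1$, and put $\psi_r:=\psi(\cdot/r)$. For a solution $u$ and times $t_1<t_2$ we set
\[
\Ex_r(t):=\int\tfrac12|\nabla(u-P_ru)(\cdot,t)|^2\psi_r,\qquad
\Phi(r):=\int_{t_1}^{t_2}\cD(B_r)\,dt,\qquad
\cN(r):=\int_{t_1}^{t_2}N(r)\,dt .
\]
Here $\cD$ and $N$ refer to $u(\cdot,t)$, and $\cN$ is finite by \eqref{sup}.

\begin{proposition}[Hole filling]\label{hole}
Let $0<n<3$, let $u$ be an energy-dissipating weak solution, and let $t_1$ be a time from which \eqref{energy} holds. Then for $r\leq\frac14$
\begin{equation}\label{hf}
\Ex_r(t_2)+\tfrac12\cN(r)\leq\Ex_r(t_1)+C_0\big(\cN(r)-\Phi(r)\big),\qquad C_0=C_0(n).
\end{equation}
If $\Ex_r(t_1)\leq\Lambda r^\beta$ for all $r\leq\frac14$ and some $\beta\in(0,2]$, then there is $\sigma=\sigma(n,\beta)\in(0,1)$ such that
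\begin{equation}\label{decay}
\Ex_r(t_2)+\Phi(r)\leq C\big(\Lambda+\cN(1)\big)r^{2\sigma}\qquad\text{for all }r\leq\tfrac14 .
\end{equation}
\end{proposition}

\begin{proof}
Lemmas~\ref{evolution} and~\ref{poincare} below and the Cauchy--Schwarz inequality give
\[
\Ex_r(t_2)+\Phi(r)\leq\Ex_r(t_1)+C\big(\Phi(2r)-\Phi(r)\big)^{1/2}\cN(r)^{1/2}.
\]
By the definition of $N$, we have $\Phi(2r)-\Phi(r)\leq2^\alpha(\cN(r)-\Phi(r))$. Adding $\cN(r)-\Phi(r)$ to both sides and using Young's inequality yields \eqref{hf}.

The function $\cN$ is locally Lipschitz on $(0,1]$, and $r\cN'=\alpha(\cN-\Phi)\geq0$ a.e. With $2\sigma:=\min\{\frac\alpha{2C_0},\frac\beta2\}$, estimate \eqref{hf} therefore implies
\[
2\sigma\cN\leq r\cN'+4\sigma\Lambda r^\beta,
\qquad\text{that is,}\qquad
(r^{-2\sigma}\cN)'\geq-4\sigma\Lambda r^{\beta-2\sigma-1}.
\]
Integration over $(r,\frac14)$ gives $\cN(r)\leq C(\Lambda+\cN(1))r^{2\sigma}$. Now \eqref{decay} follows from \eqref{hf} and $\Phi\leq\cN$.
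\end{proof}

\subsection{Evolution of the excess}
For admissible $v$ let
\[
\Theta(r):=r^{-2}\int_{B_{2r}}v^n|D^2(v-P_rv)|^2+r^{-4}h(2r)^n\int_{B_{2r}}|\nabla(v-P_rv)|^2 .
\]

\begin{lemma}\label{evolution}
In the setting of Proposition~\ref{hole},
\[
\Ex_r(t_2)+\Phi(r)\leq\Ex_r(t_1)+C\int_{t_1}^{t_2}\cD(B_{2r}\setminus B_r)^{1/2}\,\Theta(r)^{1/2}\,dt .
\]
\end{lemma}

\begin{proof}
The computation follows \cite{CFM}. Write $P:=P_ru$ and $J:=u^{n/2}g$. By the equation, the coefficients of $P$ are absolutely continuous in time, and on $B_{2r}$
\[
|\nabla\partial_tP|\leq Cr^{-4}\int_{B_{2r}\setminus B_r}|J|\leq Cr^{-3}h(2r)^{n/2}\cD(B_{2r}\setminus B_r)^{1/2}.
\]
Expand the square in $\Ex_r$. For the term $|\nabla u|^2$ use \eqref{energy}. For the mixed term test the equation with $\nabla\cdot(\psi_r\nabla P)$, noting that $\nabla\Delta P=0$. This gives
\[
\Ex_r\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int|g|^2\psi_r\leq-\int_{t_1}^{t_2}\!\!\int\Big(J\cdot L_{\psi_r}(u-P)+\nabla\partial_tP\cdot\nabla(u-P)\,\psi_r\Big).
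\]
Since $L_{\psi_r}(u-P)$ is supported in $B_{2r}\setminus B_r$, the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The estimate for bad balls}
We call a ball $B$ \emph{bad} for $v$ if $\inf_Bv\leq\frac12\sup_Bv$, and \emph{good} otherwise. Any ball containing a bad ball is bad.

\begin{lemma}[Quantitative Liouville theorem]\label{liouville}
Let $0<n<3$ and $0<\gamma<2$. There is $S=S(n,\gamma)\geq2$ with the following property. If $v$ is admissible in $B_S$, the ball $B_1$ is bad, $h(1)=1$, and $h(R)\leq R^\gamma$ for $1\leq R\leq S$, then $\cD(B_S)\geq1/S$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $v_j$ with $S=j\to\infty$. By \eqref{grad}, the functions $v_j^{(m+2)/6}$ are bounded in $W^{1,6}_\loc(\R^2)$. A subsequence of $(v_j)$ thus converges locally uniformly to some $v\geq0$ with $v^{(m+2)/6}\in W^{1,6}_\loc$. The limit is not constant, satisfies $h(R)\leq R^\gamma$ for $R\geq1$, and has $\nabla\Delta v=0$ in $\{v>0\}$. Lemma~\ref{extend} with $\mu=1$ gives $\sqrt v\in W^{1,6}_\loc\subset C^{2/3}_\loc$. Hence
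\begin{equation}\label{flat}
v(x)=O(|x-z|^{4/3})\qquad\text{near every zero }z\text{ of }v .
\end{equation}
Let $U$ be a component of $\{v>0\}$ and let $x_0\in U$. In $U$ the function $\Delta v$ equals a constant $c$.

Suppose $c>0$. We use the nondegeneracy argument from the obstacle problem \cite{Caff}. The function $v-\frac c4|x-x_0|^2$ is harmonic in $U\cap B_R(x_0)$ and positive at $x_0$. It is nonpositive on $\partial U$, and also on $\partial B_R(x_0)$ for large $R$, because $\gamma<2$. This contradicts the maximum principle.

So $v$ is superharmonic in $U$. If $U\neq\R^2$, the largest disc about $x_0$ contained in $U$ has a zero of $v$ on its boundary, and Hopf's lemma contradicts \eqref{flat}. Thus $v$ is a positive superharmonic function on $\R^2$. It is therefore constant, a contradiction.
\end{proof}

\begin{lemma}\label{height}
Let $v$ be admissible and $r\leq1$. If $B_r$ is bad or $r=1$, then $r^{-4}h(r)^{n+2}\leq CN(r)$.
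\end{lemma}

\begin{proof}
We may assume $h(r)>0$. Put $\gamma:=\frac{4+\alpha}{n+2}$, which is less than $2$, and let $S$ be as in Lemma~\ref{liouville}. Choose $R\in[r,1]$ maximizing $R^{-\gamma}h(R)$. We claim that
\begin{equation}\label{atR}
R^{-4}h(R)^{n+2}\leq CN(R).
\end{equation}
If $R\geq1/S$, this is clear from $N(R)\geq R^\alpha h(1)^{n+2}$. Otherwise $B_R$ is bad, and $v(R\,\cdot)/h(R)$ satisfies the hypotheses of Lemma~\ref{liouville}. Hence $R^4h(R)^{-n-2}\cD(B_{SR})\geq1/S$, and \eqref{atR} follows from \eqref{tail}. By the choice of $R$, \eqref{atR} and \eqref{tail},
\[
r^{-4-\alpha}h(r)^{n+2}\leq R^{-4-\alpha}h(R)^{n+2}\leq CR^{-\alpha}N(R)\leq Cr^{-\alpha}N(r).\qedhere
\]
\end{proof}

\subsection{A weighted Poincar\'e inequality on all balls}

\begin{lemma}\label{poincare}
For admissible $v$ and $r\leq\frac14$ we have $\Theta(r)\leq CN(r)$.
\end{lemma}

\begin{proof}
Let $R$ be the smallest radius in $[4r,1]$ for which $B_R$ is bad, and let $R=1$ if there is none. By Lemma~\ref{height} and \eqref{tail},
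\begin{equation}\label{top}
\cD(B_R)+R^{-4}h(R)^{n+2}\leq C(R/r)^\alpha N(r).
\end{equation}
If $R=4r$, the claim follows from \eqref{top}, \eqref{poly}, and \eqref{hess} applied with radius $2r$.

If $R>4r$, then $0<\frac12h(R)\leq v\leq h(R)$ in $B_R$. Put $\varphi(s):=h(R)^n\int_{B_s}|D^3v|^2$. Interior estimates for the Laplacian and \eqref{top} give $\varphi(R/2)\leq C(R/r)^\alpha N(r)$. For $r\leq\rho\leq s\leq R/2$, we compare $\nabla v$ with its harmonic replacement in $B_s$ and use \eqref{tail}. This gives the Campanato inequality
\[
\varphi(\rho)\leq C(\rho/s)^2\varphi(s)+C\cD(B_s)\leq C(\rho/s)^2\varphi(s)+C(s/r)^\alpha N(r).
\]
Since $\alpha<2$, the usual iteration \cite[Chapter~III]{Giaquinta} yields $\varphi(2r)\leq CN(r)$. Finally, two applications of Poincar\'e's inequality with $\chi_r$-averages give $\Theta(r)\leq C\varphi(2r)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

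By scaling, translation and covering, we may assume that $\overline{B}_8\subset\Omega$, that $T'\leq2$, and that $\int_{B_8}u(\cdot,t)\leq\Lambda$ for $t\leq T'$. In case a) it suffices to take $T'=2$ and to bound the norm on $B_1\times[1,2]$. In case b) we bound it on $B_1\times[0,T']$, later times being covered by a). Constants may now depend on $\Lambda$, and in case b) also on $p$ and $\|\nabla u(\cdot,0)\|_{L^p(B_8)}$.

\emph{Step 1: the mass controls the energy.}
Let $\psi:=(64-|x|^2)_+^{16}$, $y(t):=\int|\nabla u|^2\psi$ and $D_\psi(t):=\int|g|^2\psi$. Take a Whitney covering of $B_8$ by balls $B_{r_j}(x_j)$ such that the balls $B_{4r_j}(x_j)\subset B_8$ have bounded overlap and $8-|x|$ is comparable to $r_j$ on each of them. There $\psi$ is comparable to $r_j^{16}$, and $|D^k\psi|\leq Cr_j^{-k}\psi$ for $k=1,2$. Also $\sum_jr_j^2\leq C$.

Put $D_j:=\cD(B_{4r_j}(x_j))$. Since $r_j^{-4}(\Lambda r_j^{-2})^{n+2}\leq Cr_j^{-14}$, Lemma~\ref{local} gives
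\begin{gather*}
\int_{B_{r_j}(x_j)}u^n\big(r_j^{-2}|D^2u|^2+r_j^{-4}|\nabla u|^2\big)\leq\eps D_j+C_\eps r_j^{-14},\\
\int_{B_{r_j}(x_j)}|\nabla u|^2\leq C(D_j+r_j^{-14})^{\frac2{n+2}}.
\end{gather*}
Multiply by $r_j^{16}$ and sum, using H\"older's inequality for the second sum. For small $\eps$ this shows
\[
\int u^{n/2}|g||L_\psi u|\leq\tfrac12D_\psi+C,\qquad y^{1+n/2}\leq C(1+D_\psi).
\]
Hence \eqref{energy} implies
\begin{equation}\label{ode}
y(t_2)+\int_{t_1}^{t_2}D_\psi\,dt\leq y(t_1)+C(t_2-t_1),
\end{equation}
and so $y'\leq C-cy^{1+n/2}$ in the sense of distributions. Comparison with the corresponding ordinary differential equation gives $y(t)\leq C(1+t^{-2/n})$ for a.e.\ $t$.

In case a), it follows from \eqref{ode} that $y\leq C$ on $[\frac12,2]$ and $\int_{1/2}^2D_\psi\leq C$. Choose $t_1\in(\frac12,1)$ such that \eqref{energy} holds from $t_1$, $u(\cdot,t_1)$ is admissible, and $D_\psi(t_1)\leq C$. By \eqref{grad} and \eqref{sup} we have $\|\nabla u(\cdot,t_1)\|_{L^6(B_3)}\leq C$, and we put $p:=6$. In case b) we take $t_1:=0$. In both cases
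\begin{equation}\label{start}
\|\nabla u(\cdot,t_1)\|_{L^p(B_3)}+\sup_{[t_1,T']}y+\int_{t_1}^{T'}D_\psi\,dt\leq C .
\end{equation}

\emph{Step 2: H\"older continuity in space.}
Let $x_0\in B_2$ and $t_2\in(t_1,T']$. We apply Proposition~\ref{hole} with balls centered at $x_0$. By \eqref{start}, \eqref{poly} and \eqref{sup}, we have $\Ex_r(t_1)\leq Cr^{2-4/p}$ and $\cN(1)\leq C$. Thus the affine maps $\ell_r:=\nabla P_ru(\cdot,t_2)$ satisfy
\begin{equation}\label{camp}
\int_{B_r(x_0)}|\nabla u(\cdot,t_2)-\ell_r|^2+\int_{t_1}^{t_2}\!\!\int_{B_r(x_0)}|g|^2\leq Cr^{2\sigma}\qquad\text{for }r\leq\tfrac14 .
\end{equation}
It follows that $|\ell_\rho-\ell_{\rho'}|\leq C\rho^{\sigma-1}$ on $B_\rho(x_0)$ whenever $\rho\leq\rho'\leq\min\{2\rho,\frac14\}$. Also $|\ell_{1/4}|\leq C$ on $B_{1/4}(x_0)$. Summing over dyadic scales and using $\sigma<1$ gives $|\ell_r|\leq Cr^{\sigma-1}$ on $B_r(x_0)$. Therefore
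\[
\int_{B_r(x_0)}|\nabla u(\cdot,t_2)|^2\leq Cr^{2\sigma}.
\]
Morrey's Dirichlet growth theorem \cite[Chapter~III]{Giaquinta} and the mass bound now give $\|u(\cdot,t)\|_{C^\sigma(B_{3/2})}\leq C$ for all $t\in[t_1,T']$.

\emph{Step 3: H\"older continuity in time.}
Let $x_0\in B_1$ and $t_1\leq s<t\leq T'$. Since $u$ is bounded, we may assume $r:=(t-s)^{1/4}\leq\frac18$. By the equation and \eqref{camp},
\[
\Big|\int\chi_r(\cdot-x_0)\big(u(\cdot,t)-u(\cdot,s)\big)\Big|\leq Cr^{-3}\int_s^t\!\!\int_{B_{2r}(x_0)}|g|\leq Cr^{-2}(t-s)^{1/2}r^\sigma=Cr^\sigma .
\]
Together with Step 2 this gives $|u(x_0,t)-u(x_0,s)|\leq C(t-s)^{\sigma/4}$. \qed

\section{Proof of Theorem~\ref{cauchy}}

For b), fix $t$ and put $\ell:=(M^nt)^{1/(2n+4)}$. The function $(x,s)\mapsto M^{-1}\ell^2u(\ell x,ts)$ is a solution of mass at most one. Apply Theorem~\ref{main}\,a) to it on every unit ball at time $s=1$, and scale back. The last assertion of b) follows from Theorem~\ref{main}\,b) applied on unit balls.

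For a) with $2\leq n<3$ we quote \cite{Gruen04}. For such $n$ and compactly supported $u_0$, it provides a nonnegative, mass-conserving distributional solution $u\in L^\infty(0,T;H^1\cap L^1)$ attaining $u_0$ in $L^1$, with $\nabla u^{(n+2)/6}\in L^6(\R^2\times(0,T))$ and $u^{n/2}\nabla\Delta u\in L^2(\R^2\times(0,T))$.

Let now $0<n<2$. We use a nondegenerate mobility and the entropy of \cite{BF}, as in \cite{EG}. The additional point is the passage to the limit in \eqref{energy}. Constants may depend on $u_0$ and $T$, and convergence is along subsequences.

\emph{Step 1: approximation.}
For $\eps<\frac12$ put $[s]_\eps:=\min\{\max\{s,\eps\},1/\eps\}$ and $a_\eps(s):=[s]_\eps^n$. The problem
\[
\partial_tu_\eps=-\nabla\cdot(a_\eps(u_\eps)\nabla\Delta u_\eps),\qquad u_\eps(\cdot,0)=u_0,
\]
has a solution in $C([0,T];H^1)\cap L^2(0,T;H^3)$. This is the standard Galerkin construction: truncate in frequency, test with $\Delta u_\eps$ and $u_\eps$, and pass to the limit. Put $g_\eps:=a_\eps(u_\eps)^{1/2}\nabla\Delta u_\eps$. Then $\nabla u_\eps$ is bounded in $L^\infty(0,T;L^2)$ and $g_\eps$ is bounded in $L^2$. Moreover, \eqref{energy} holds for $u_\eps$ with equality, with $g_\eps$ and $a_\eps(u_\eps)^{1/2}$ in place of $g$ and $u^{n/2}$.

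\emph{Step 2: a local entropy identity.}
Define $G_\eps$ and $G$ by $G_\eps''=1/a_\eps$ and $G''(s)=s^{-n}$, with value and slope zero at $s=1$. As $n<2$, the function $G$ is continuous on $[0,\infty)$, and $G_\eps\to G$ locally uniformly there. We have $G_\eps(s)\geq c|s|-C$ on $\R$, $G_\eps(s)\leq C(1+s^2)$ for $s\geq0$, and $G_\eps(s)\geq s^2/(2\eps^n)$ for $s\leq0$.

The function $Q(s):=s^{n/2}G'(s)-s^{1-n/2}$ is continuous on $[0,\infty)$, with $Q(0)=0$ and $|Q(s)|\leq C(1+s)$. It satisfies
\[
a_\eps(s)G_\eps'(s)=s+a_\eps(s)^{1/2}Q([s]_\eps)\qquad\text{for all }s\in\R .
\]
Testing with $G_\eps'(u_\eps)\psi$, where $0\leq\psi\in C_c^\infty$, therefore gives
\begin{equation}\label{entropy}
\int G_\eps(u_\eps)\psi\,\Big|_0^t+\int_0^t\!\!\int\Delta u_\eps\,\Delta(u_\eps\psi)=\int_0^t\!\!\int Q([u_\eps]_\eps)\,g_\eps\cdot\nabla\psi .
\end{equation}
By integration by parts,
\[
\int\Delta u_\eps\,\Delta(u_\eps\psi)=\int\big(|\Delta u_\eps|^2\psi-2\nabla u_\eps\cdot D^2\psi\nabla u_\eps-u_\eps\nabla u_\eps\cdot\nabla\Delta\psi\big).
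\]
Let $\psi$ be a cutoff for $B_1(x_0)$ in $B_2(x_0)$, and put $E:=1+\int G_\eps(u_\eps)\psi$. By Poincar\'e's inequality, $\|u_\eps\|_{L^2(B_2(x_0))}\leq CE$. Hence
\[
E'+\int|\Delta u_\eps|^2\psi\leq C(1+\|g_\eps\|_{L^2})E .
\]
By Gronwall's lemma, $E$ is bounded, and $u_\eps$ is bounded in $L^\infty(0,T;H^1(B))\cap L^2(0,T;H^2(B))$, uniformly over all unit balls $B$.

\emph{Step 3: the limit.}
By the Aubin--Lions--Simon lemma \cite{Simon}, $u_\eps\to u$ in $C([0,T];L^q_\loc)$ for all $q<\infty$ and in $L^2(0,T;H^1_\loc)$. The bound on $E$ gives $u\geq0$. Also $g_\eps\rightharpoonup g^*$ in $L^2$, and $\partial_tu=-\nabla\cdot(u^{n/2}g^*)$. For $\xi\in C_c^\infty((0,\infty))$ we may pass to the limit in
\[
\xi(u_\eps)a_\eps(u_\eps)^{-1/2}g_\eps=\nabla\big(\xi(u_\eps)\Delta u_\eps\big)-\xi'(u_\eps)\Delta u_\eps\nabla u_\eps .
\]
Using countably many $\xi$, we find for a.e.\ $t$ that $g^*=u^{n/2}\nabla\Delta u$ in the open set $\{u(\cdot,t)>0\}$. Together with Lemma~\ref{H2}, this proves a) and b) of Definition~\ref{defsol}.

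Test the equation with $1-\zeta(|x|/R)$. Since $R^{-2}\int_{B_{2R}}u^n\leq C$ for $R\geq1$, the flux term is at most $C\|g\|_{L^2((B_{2R}\setminus B_R)\times(0,T))}$. This tends to zero as $R\to\infty$, so mass is conserved.

\emph{Step 4: strong convergence of second derivatives for $n\leq\frac12$.}
We first show that $u$ satisfies the limit of \eqref{entropy}. Test the equation for $u$ with $G_\delta'(u)\psi$. This is justified by mollification, because $u^{n/2}g\in L^2(0,T;L^{3/2}_\loc)$ and $u\in L^2(0,T;W^{1,3}_\loc)$. We get
\[
\int G_\delta(u)\psi\,\Big|_0^T=\int_0^T\!\!\int u^{n/2}g\cdot\Big(\frac{\nabla u}{a_\delta(u)}\,\psi+G_\delta'(u)\nabla\psi\Big).
\]
We have $|G_\delta'(u)|\leq C(1+u)$ and $u^{n/2}/a_\delta(u)\leq u^{-n/2}+u^{n/2}$. Moreover $u^{\pm n/2}\nabla u\in L^2_\loc$, by Lemma~\ref{H2} and the bounds of Step 2. As $\delta\to0$, the right-hand side thus converges to
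\[
\int_0^T\!\!\int\big(\nabla\Delta u\cdot\nabla(u\psi)+Q(u)g\cdot\nabla\psi\big).
\]
In the first term insert $\zeta(u/\lambda)$ and integrate by parts. The error is at most $C\iint|\Delta u|(|\nabla u|^2/u+|\nabla u|)$, taken over $\{0<u<2\lambda\}\cap\supp\psi$. It tends to zero with $\lambda$ by Lemma~\ref{H2}. Hence
\begin{equation}\label{entropylimit}
\int G(u)\psi\,\Big|_0^T+\int_0^T\!\!\int\Delta u\,\Delta(u\psi)=\int_0^T\!\!\int Q(u)\,g\cdot\nabla\psi .
\end{equation}

Now let $\eps\to0$ in \eqref{entropy} with $t=T$. The initial terms converge, and Fatou's lemma applies at time $T$. The right-hand side converges, because $Q([u_\eps]_\eps)\to Q(u)$ in $L^2_\loc$ and $Q(u)g^*=Q(u)g$. Comparison with \eqref{entropylimit} gives
\[
\limsup_{\eps\to0}\int_0^T\!\!\int|\Delta u_\eps|^2\psi\leq\int_0^T\!\!\int|\Delta u|^2\psi .
\]
Therefore $u_\eps\to u$ strongly in $L^2(0,T;H^2_\loc)$.

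\emph{Step 5: the energy inequality for $n\leq\frac12$.}
By Ladyzhenskaya's inequality, $\nabla u_\eps$ is bounded in $L^4(0,T;L^4_\loc)$. Apply \eqref{ibp} to $u_\eps$ with $a=a_\eps$ and $\lambda\geq1$, and integrate in time. The right-hand side tends to zero as $\lambda\to\infty$, uniformly in $\eps$. Indeed, on bounded sets,
\[
\iint_{\{u_\eps>\lambda\}}u_\eps^n|\nabla u_\eps|^2\leq C\lambda^{n-1},\qquad
\iint_{\{u_\eps>\lambda\}}u_\eps^{n-2}|\nabla u_\eps|^4\leq C\lambda^{n-2}.
\]
Together with Step 4, this shows that $a_\eps(u_\eps)^{1/2}L_\psi u_\eps\to u^{n/2}L_\psi u$ strongly in $L^2$. So the right-hand side of \eqref{energy} passes to the limit. At $t_1=0$ and at a.e.\ $t_1>0$ we have $u_\eps(\cdot,t_1)\to u(\cdot,t_1)$ in $H^1_\loc$. The remaining terms are weakly lower semicontinuous, and $|g|\leq|g^*|$. This proves \eqref{energy}. \qed

\section{Proof of Theorem~\ref{counter}}

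For $n\geq3$ a nonzero contact angle can be rounded off with arbitrarily small dissipation.

\begin{lemma}\label{round}
Let $n\geq3$ and let $U\subset\R^d$ be a smooth bounded domain. Let $w\in H^1_0(U)$ solve $-\Delta w=1$, and extend $w$ by zero. Then there are smooth $w_\eps>0$, equal to $\eps^2$ outside $U$, such that $w_\eps\to w$ in $H^1_\loc$ and $\int w_\eps^n|\nabla\Delta w_\eps|^2\to0$.
\end{lemma}

\begin{proof}
Put $w_\eps:=\phi(w)$ with $\phi(s):=\eps^2+\int_0^s\zeta(3-\log\tau/\log\eps)\,d\tau$. Then $\phi'=0$ on $[0,\eps^2]$ and $\phi'=1$ on $[\eps,\infty)$, which gives smoothness and convergence. The function $\nabla\Delta w_\eps$ is supported in $\{\eps^2\leq w\leq\eps\}$. There $w_\eps\leq2w$ and $|\nabla\Delta w_\eps|\leq Cw^{-2}|\log\eps|^{-1}$, with $C$ depending on $U$. By Hopf's lemma, $w$ is comparable to the distance from $\partial U$. Hence
\[
\int w_\eps^n|\nabla\Delta w_\eps|^2\leq C|\log\eps|^{-2}\int_{\{\eps^2\leq w\leq\eps\}}w^{-1}\leq C|\log\eps|^{-1}.\qedhere
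\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
For $j\geq1$ let $K_j$ be the closed disc with center $z_j:=(2^{-j-1},0)$ and radius $2\exp(-8^j)$. These discs are disjoint. Put
\[
U_k:=B_1\setminus\bigcup_{j\leq k}K_j,\qquad U:=B_1\setminus\Big(\{0\}\cup\bigcup_{j\geq1}K_j\Big),
\]
and let $v_k\in H^1_0(U_k)$ solve $-\Delta v_k=1$. The $v_k$ decrease and are bounded in $H^1$. Their limit $v$ vanishes a.e.\ outside $U$ and satisfies
\begin{equation}\label{torsion}
\int\nabla v\cdot\nabla w=\int w\qquad\text{for all }w\in H^1(\R^2)\text{ vanishing a.e.\ outside }U .
\end{equation}
This gives a). Since $\int|\nabla v_k|^2=\int v_k\to\int v=\int|\nabla v|^2$, the convergence is strong in $H^1$. So b) follows from Lemma~\ref{round} and a diagonal argument.

By the maximum principle,
\[
4v_k\geq1-|x|^2-\sum_{j\leq k}8^{-j}\log\frac2{|x-z_j|}\qquad\text{in }U_k .
\]
On the half disc $\{x_1<0,\ |x|<\frac12\}$ the sum is at most $\sum_j8^{-j}(j+2)\log2<\frac13$. Thus $v\geq\frac1{10}$ there. As $v$ vanishes on the discs $K_j$, which accumulate at the origin, no representative of $v$ is continuous.

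For c), let $F:=1-\zeta$ and $\psi\in C_c^\infty(\R^2)$. We have
\[
\int F(u/\delta)\psi\,\Big|_0^t=\int_0^t\!\!\int u^{n/2}g\cdot\nabla\big(\delta^{-1}F'(u/\delta)\psi\big).
\]
To justify this, mollify in space with a standard kernel $\rho$. Where $\rho*u\leq2\delta$, the Sobolev--Poincar\'e inequality bounds $\rho*u^n$ independently of the mollification scale. There $|\rho*(u^{n/2}g)|^2\leq C\rho*|g|^2$, so Vitali's theorem applies.

For $n\geq4$ the right-hand side is at most $C\iint|g|(1+|\nabla u|)$, taken over $\{\delta<u<2\delta\}\cap\supp\psi$. This tends to zero with $\delta$. Hence $\{u(\cdot,t)=0\}=\{v=0\}$ up to null sets. Mass is conserved, as in Step 3 of the previous section. So \eqref{torsion} gives $\int\nabla v\cdot\nabla(u(\cdot,t)-v)=0$, and
\[
\|\nabla(u(\cdot,t)-v)\|_{L^2}^2=\|\nabla u(\cdot,t)\|_{L^2}^2-\|\nabla v\|_{L^2}^2\leq0 .\qedhere
\]
\end{proof}

\appendix

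\section{Auxiliary results}

The next lemma extends the weighted energy identity of \cite{DF} to our setting. Its proof uses only Lemmas~\ref{extend} and~\ref{local}.

\begin{lemma}\label{identity}
Let $\frac12<n<3$, and let $u$ be as in Definition~\ref{defsol}, satisfying a) and b). Then \eqref{energy} holds with equality for all $0\leq t_1<t_2<T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{extend} with $\mu=n$ and Lemma~\ref{local},
\[
f:=|g|+u^{n/2}(|D^2u|+|\nabla u|)+|\nabla u^{(n+2)/6}|^3\in L^2_\loc(\Omega\times[0,T)).
\]
Let $\rho_\eps$ be an even mollifier in space supported in $B_\eps$, and let $u_\eps:=\rho_\eps*u$. The equation gives
\[
\int\tfrac12|\nabla u_\eps|^2\psi\,\Big|_{t_1}^{t_2}=-\int_{t_1}^{t_2}\!\!\int g\cdot F_\eps,\qquad
F_\eps:=u^{n/2}\,\rho_\eps*(\psi\nabla\Delta u_\eps+L_\psi u_\eps).
\]
Since $u(\cdot,t)\in H^3_\loc(\{u(\cdot,t)>0\})$ for a.e.\ $t$, we have $F_\eps\to\psi g+u^{n/2}L_\psi u$ a.e.

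Let $B:=B_{2\eps}(x)$, and let $C$ depend on $\psi$. If $B$ is good for $u(\cdot,t)$, then $u$ is comparable to $u(x,t)$ on $B$, and $|F_\eps(x,t)|\leq C\eps^{-2}\int_Bf$. If $B$ is bad, Morrey's inequality with exponent $3$ gives
\[
|F_\eps(x,t)|\leq C\eps^{-3}\sup_Bu^{(n+2)/2}\leq C\eps^{-2}\int_B|\nabla u^{(n+2)/6}|^3\leq C\eps^{-2}\int_Bf .
\]
Thus $F_\eps$ is dominated by the spatial maximal function of $f$, restricted to a neighborhood of $\supp\psi$. This maximal function lies in $L^2$, and dominated convergence proves the claim.
\end{proof}

The first assertion of the last lemma is due to Lions and Villani \cite{LV}.

\begin{lemma}\label{H2}
If $0\leq v\in H^2(B_2)$, then $\||\nabla v|^2/v\|_{L^2(B_1)}\leq C\|v\|_{H^2(B_2)}$ and $v^{3/4}\in W^{1,6}(B_1)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a cutoff for $B_1$ in $B_2$ and let $\delta>0$. Then
\[
I:=\int\frac{|\nabla v|^4}{(v+\delta)^2}\,\eta^4=\int\frac{\nabla\cdot(\eta^4|\nabla v|^2\nabla v)}{v+\delta}\leq CI^{1/2}\|v\|_{H^2(B_2)} .
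\]
Letting $\delta\to0$ gives the first assertion. The second follows from H\"older's inequality, since $v^{-3/2}|\nabla v|^6=(v^{-2}|\nabla v|^4)^{3/4}|\nabla v|^3$ and $\nabla v\in L^{12}(B_2)$.
\end{proof}

\end{document}
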